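\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\w{{\bf w}}
\def\bv{{\bf v}}
\def\be{{\bf e}}
\def\0{{\bf 0}}
\def\cp{{\rm Cap}}
\def\vol{{\rm vol}}
\def\pr{{\rm pr}_{\be}}
\def\tv{{\rm t.var}}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}

\begin{document}

\begin{center}
{\bf A short proof of Uchiyama's asymptotics for Brownian hitting distributions\\
in space-time and for the Wiener sausage of a Brownian bridge}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it running head}: A short proof for Brownian hitting distributions

\smallskip\noindent
{\it key words}: hitting time density, caloric measure, killed Brownian motion, Wiener sausage, Brownian bridge.

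\begin{abstract}
Uchiyama determined the large-time behavior of the joint law of the time and place at which Brownian motion in $\R^d$, $d\ge2$, first hits a bounded Borel set, uniformly in the starting point. He also found the expected volume of the Wiener sausage of a long Brownian bridge. We give a short proof of these results, error terms included, in all three regimes of the ratio of distance to time. It starts from one exact formula for the hitting density and uses only classical potential theory. No result on the hitting density of a ball and no a priori bound on hitting densities is assumed.
\end{abstract}

\section{Introduction and summary of main results}

Let $B_t$ be a standard Brownian motion in $\R^d$, $d\geq 2$, with law $P_\x$ when $B_0=\x$. Let $A$ be a bounded non-polar Borel set and $\si=\si_A=\inf\{t>0:B_t\in A\}$. This paper concerns the kernel
\[
H_A(\x,t;d\xi)=P_\x[B_\si\in d\xi,\ \si\in dt]/dt
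\]
and its total mass $q_A(\x,t)$, the density of $\si$.

For a fixed starting point the tail of $\si$ was found by Hunt \cite{H} in the plane, and by Joffe and Spitzer (see \cite{S}) in higher dimensions. For balls, estimates of the densities that are uniform in $\x$ are given in \cite{BMR}, \cite{Ubes} and \cite{Uball}. Building on these, Uchiyama \cite{U} obtained the asymptotic form of $H_A$ for general $A$, together with that of the expected volume of the sausage of a bridge. His proof decomposes the path at a sphere surrounding $A$. It needs the sharp results for balls and a chain of upper bounds for $q_A$, and when $|\x|/t\to\infty$ it passes through a delicate comparison of $H_A$ with the sausage. We know of no other proof. Our purpose is to prove the main results of \cite{U} without these three ingredients.

We keep the notation of \cite{U}. Thus $x=|\x|$, $y=|\y|$ and so on, $\lg$ is the natural logarithm, $U(a)$ is the open ball of radius $a$ about $\0$, and
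\[
p_t(\x)=(2\pi t)^{-d/2}e^{-x^2/2t},\qquad \nu=\tfrac12d-1,\qquad \bv=\x/t .
\]
The set of regular points of $A$ is $A^r$, and $R_A=\sup\{y:\y\in A^r\}$. As in \cite{U} cavities are filled in: from any point outside $A^r$ the motion can leave every ball before time $\si$ with positive probability. The harmonic measure from infinity is $H_A^\infty$. For $d\geq3$ the capacity is normalized by $P_\x[\si<\infty]\sim\cp(A)\int_0^\infty p_t(\x)dt$ as $x\to\infty$. For $d=2$, $e_A$ is the Green function with pole at infinity, normalized by $e_A(\x)\sim\lg x$. Finally $K$ is a non-polar compact set and $S_K(t)=\bigcup_{s\le t}(B_s+K)$.

\medskip\noindent
{\sc Summary of Main Results.} The items are numbered as in \cite{U}, and the brackets show where they are proved below. In all of them $t\to\infty$.

\medskip
I. Case $x/t\to0$. For each $\varepsilon>0$, (i)--(iii) hold uniformly for ${\rm dist}(\x,A^r)\geq\varepsilon$.

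\smallskip
(i) [Theorem \ref{T1}] {\it If $d\ge3$, then $q_A(\x,t)\sim\cp(A)P_\x[\si=\infty]\,p_t(\x)$.}

\smallskip
(ii) [Theorem \ref{T1}] {\it If $d=2$, then, with constants depending on $A$ and $\varepsilon$,}
\[
\frac{q_A(\x,t)}{p_t(\x)}=
\begin{cases}
\dfrac{4\pi e_A(\x)}{(\lg t)^2}\Big(1+O\Big(\dfrac1{\lg t}\Big)\Big)&(x\le\sqrt t),\\[4mm]
\dfrac{\pi}{\lg(t/x)}\Big(1+O\Big(\dfrac1{\lg(t/x)}\Big)\Big)&(x>\sqrt t).
\end{cases}
\]

(iii) [Theorem \ref{T1}] {\it $H_A(\x,t;\cdot)/q_A(\x,t)\to H_A^\infty$ in total variation.}

\smallskip
(iv) [Theorem \ref{T4}] {\it If $d\ge3$, then $E_\0[\vol_d(S_K(t))\,|\,B_t=\x]\sim\cp(K)\,t$.}

\smallskip
(v) [Theorem \ref{T4}] {\it If $d=2$, this expectation is asymptotic to $2\pi t/\lg t$ for $x\le\sqrt t$, and to $\pi t/\lg(t/x)$ for $x>\sqrt t$.}

\medskip
II. Case $x/t$ bounded. With $K_\nu$ the modified Bessel function of the second kind, put
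\[
\La_\nu(\alpha)=\frac{(2\pi)^{\nu+1}}{2\alpha^\nu K_\nu(\alpha)},\qquad
g_\alpha(\theta)=\sum_{n=0}^\infty\frac{K_\nu(\alpha)}{K_{\nu+n}(\alpha)}Z_n(\theta).
\]
Here $Z_n$ is the reproducing kernel of the spherical harmonics of degree $n$ for the uniform probability $m_1$ on $\partial U(1)$. Thus $Z_0=1$, and for $n\ge1$, $Z_n(\theta)$ is $2\cos n\theta$ if $d=2$ and $(1+n/\nu)C_n^\nu(\cos\theta)$ if $d\ge3$.\footnote{This is the series of \cite[Theorem 2.3]{Uball}. Section 2 of the arXiv text of \cite{U} quotes it with misprinted indices and constants. We derive it in \S3.2.} With $\theta_{\xi,\bv}$ the angle between $\xi$ and $\bv$, let
\[
\lambda_A(\bv;\Ga)=\int E_{R_A\xi}\big[e^{-v^2\si/2};B_\si\in\Ga\big]\,g_{R_Av}(\theta_{\xi,\bv})\,m_1(d\xi).
\]

(vi) [Theorems \ref{T2} and \ref{T4}] {\it For each $M$, uniformly for $\sqrt t\le x\le Mt$,}
\begin{gather*}
\bigg|\frac{H_A(\x,t;\cdot)}{R_A^{2\nu}\La_\nu(R_Av)p_t(\x)}-\lambda_A(\bv;\cdot)\bigg|_\tv\longrightarrow0,\\
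E_\0[\vol_d(S_K(t))\,|\,B_t=\x]\sim tR_K^{2\nu}\La_\nu(R_Kv)\int e^{-\bv\cdot\xi}\lambda_K(\bv;d\xi).
\end{gather*}
For $K=\overline{U(a)}$ the last integral is $\int e^{-a\bv\cdot\xi}g_{av}(\theta_{\xi,\bv})m_1(d\xi)$.

\medskip
III. Case $x/t\to\infty$. Let $\be$ be a unit vector and $\pr$ the orthogonal projection on $\be^\perp$. For $\z\in\be^\perp$ put $h(\z)=\sup\{a:\z+a\be\in K\}$, with $\sup\emptyset=-\infty$. Let $m_{K,\be}$ be the image of Lebesgue measure on $\pr K$ under $\z\mapsto\z+h(\z)\be$. As in \cite{U}, assume that the closure $\Sigma$ of the set of discontinuities of $h$ (which includes the boundary of $\pr K$) satisfies
\begin{equation}\label{cond}
\vol_{d-1}(\Sigma)=0 .
\end{equation}

(vii) [Theorem \ref{T3}] {\it For $\x=x\be$, $\ e^{-\bv\cdot\xi}H_K(\x,t;d\xi)/(vp_t(\x))\to m_{K,\be}(d\xi)$ weakly.}

\smallskip
(viii) [Theorem \ref{T4}] $E_\0[\vol_d(S_K(t))\,|\,B_t=x\be]=\vol_{d-1}(\pr K)\,x+o(x)$.

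\medskip
The finer versions of (i)--(iii) and (vii) in Theorems 3.1--3.5 of \cite{U} are obtained too (Remarks 1 and 2). For $d\geq 3$ the proof gives the rate $O(x/t+t^{-1/2})$ in (i) and (iii). The auxiliary propositions of \cite{U} are neither used nor reproved.

The method is to cut the path at a time shortly before $t$, rather than at a sphere, and to average over that time. This writes $H_A$ as an integral of the killed transition density $p^A$ against hitting {\it probabilities} (Lemma \ref{key}). The hitting results of Cases II and III then follow by dominated convergence. Case I needs one estimate of $p^A$, proved in all dimensions at once. The four results on the sausage follow from a single further argument.

Several ingredients are borrowed. The unaveraged form of Lemma \ref{key} is the Markov property and appears in \cite[\S4.2.3]{U}. Formula (\ref{J}) for the sausage and the localization used for points close to $A$ also come from \cite{U}, where the Cameron--Martin formula serves to transfer the final results to motion with drift. The asymptotics of $p^A$ at fixed points are due to Collet, Mart\'{\i}nez and San Mart\'{\i}n \cite{CMM}. Rates for smooth obstacles satisfying a log-Sobolev hypothesis are in \cite{CGQ}. The closest work is Uchiyama's later paper \cite{Ukill}, which contains the leading terms of our Lemma \ref{kernel} and, like us, treats $x>\sqrt t$ by Hunt's formula on the time scale $(t/x)^2$. That paper deduces the behavior of $p^A$ from \cite{U} and \cite{Uball}; here we argue in the opposite direction. The Laplace transform computation of \S5 goes back to Hunt \cite{H}, and taking differences of the transform is the device of de Haan's Tauberian theorem \cite{dH}.

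By Brownian scaling we assume from now on that
\[
A^r\subset\overline{U(1)},\qquad K\subset\overline{U(1)} .
\]
Unless otherwise stated, the constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$. Expectations involving $B_\si$ are restricted to $\{\si<\infty\}$. The remaining sections are these.

\smallskip
\S2. An exact formula for the hitting distribution.

\S3. Asymptotics of the hitting distribution.

\quad 3.1. Case $x/t\to0$.\quad 3.2. Case $x/t$ bounded.\quad 3.3. Case $x/t\to\infty$.

\S4. The expected volume of the sausage.

\S5. Two estimates concerning $\si_A$.

\section{An exact formula for the hitting distribution}

We use the following classical facts; see \cite{H}, \cite[Chapters 2 and 3]{PS} and \cite[Chapter II]{B}. (By Choquet's theorem $A$ contains a countable union of compact sets with almost surely the same hitting time, so it is enough to know them for such sets.)

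\smallskip
(a) The set $A\setminus A^r$ is polar, and $B_\si\in A^r$ a.s.\ on $\{\si<\infty\}$. The motion killed at $\si$ has the transition density
\begin{equation}\label{hunt}
p^A_t(\x,\y)=p_t(\x-\y)-E_\y[p_{t-\si}(\x-B_\si);\si<t].
\end{equation}
It is symmetric, satisfies the Chapman--Kolmogorov equation, is continuous in $t>0$, and vanishes if either point lies in $A^r$. For $k\geq0$ we write $G_k$ and $G_k^A$ for the integrals of $p_t$ and $p_t^A$ against $e^{-k^2t/2}dt$. For $k>0$,
\begin{equation}\label{G}
G_k(\y)=2(2\pi)^{-\nu-1}(k/y)^\nu K_\nu(ky).
\end{equation}

(b) As $x\to\infty$, $P_\x[B_\si\in\cdot\,|\,\si<\infty]\to H_A^\infty$ in total variation. The limit equals the same conditional law for the motion started uniformly on $\partial U(R_A)$. For all $\y$, and $\x\ne\y$,
\begin{align}
P_\y[\si<\infty]&=\cp(A)\int G_0(\y-\xi)H_A^\infty(d\xi)&&(d\ge3),\label{eq3}\\
e_A(\y)&=V+\int\lg|\y-\xi|\,H_A^\infty(d\xi)&&(d=2),\label{eq2}\\
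e_A(\y)&=\pi G_0^A(\x,\y)+\lg|\x-\y|-E_\y[\lg|\x-B_\si|]&&(d=2),\label{green2}
\end{align}
where $V$ is Robin's constant. Comparison with the unit disc gives $e_A(\y)\ge\lg^+y$, hence $V\geq0$.

\smallskip
(c) Let $u(\y)=P_\y[\si=\infty]$ if $d\ge3$ and $u=e_A$ if $d=2$. Then $u$ vanishes on $A^r$, is positive elsewhere, and is harmonic off $\overline{A^r}$. Moreover $u(\x)=E_\x[u(B_\zeta);\zeta<\si]$ for every stopping time $\zeta$ not exceeding the exit time from some ball.

\smallskip
We also use the Gaussian bound
\begin{equation}\label{gauss}
P_\y[\si\le1]\le P_\0\Big[\max_{s\le1}|B_s|\ge y-1\Big]\le Ce^{-y^2/4}.
\end{equation}

\begin{Lem}\label{key}
The density $H_A(\x,t;\Ga)$ exists and is continuous in $t>0$. For $0\le a<b<t$,
\begin{equation}\label{keyf}
H_A(\x,t;\Ga)=\frac1{b-a}\int_{\R^d}E_\y\big[p^A_{t-\si}(\x,\y);\ a<\si\le b,\ B_\si\in\Ga\big]\,d\y .
\end{equation}
\end{Lem}

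\begin{proof}
Let $f\ge0$ vanish on $[0,b]$. Integrate the right side against $f(t)dt$, substitute $t=s+\si$, and use the Markov property at time $s$. The result is
\[
\frac1{b-a}\int_0^\infty E_\x[f(\si);\ a<\si-s\le b,\ B_\si\in\Ga]\,ds=E_\x[f(\si);B_\si\in\Ga].
\]
So the right side is a density on $(b,\infty)$. It is continuous there by (\ref{gauss}) and dominated convergence, and $b$ may be arbitrarily small.
\end{proof}

The next lemma evaluates the integrals that will arise as limits of (\ref{keyf}). For any $\bv\in\R^d$ put
\begin{gather*}
w_v(\y,\Ga)=E_\y[e^{-v^2\si/2};\ 0<\si\le1,\ B_\si\in\Ga],\\
\psi_\bv(\y)=e^{\bv\cdot\y}-E_\y[e^{\bv\cdot B_\si-v^2\si/2}],\qquad
\mu_\bv=\int\psi_\bv(\y)w_v(\y,\cdot)\,d\y .
\end{gather*}
By (\ref{gauss}), $\mu_\bv$ is continuous in $\bv$ in total variation. Note that $\psi_\0(\y)=P_\y[\si=\infty]$.

\begin{Lem}\label{const}
If $\bv\ne\0$, then for bounded Borel $F$
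\begin{equation}\label{mulim}
\int F\,d\mu_\bv=\lim_{r\to\infty}\frac{E_{r\bv}[e^{-v^2\si/2}F(B_\si)]}{G_v(r\bv)} .
\end{equation}
If $d\ge3$, then $\mu_\0=\cp(A)H_A^\infty$. If $d=2$, then $\int e_A(\y)w_0(\y,\cdot)d\y=\pi H_A^\infty$.
\end{Lem}

\begin{proof}
Constants may depend on $A$ and $v$ here. The Markov property gives, as above,
\[
\int G_v^A(\x,\y)w_v(\y,\Ga)\,d\y=E_\x[(\si\wedge1)e^{-v^2\si/2};B_\si\in\Ga].
\]
Let $\x\to\infty$, in the direction of $\bv$ if $\bv\neq\0$. We have $G_v^A(\x,\y)\le G_v(\x-\y)$, and in the plane $\pi G_0^A(\x,\y)\le e_A(\y)+\lg((x+1)/|\x-\y|)$. So by (\ref{gauss}) we may restrict the integral to $y\le x/2$ and delete the factor $\si\wedge1$, at a cost of $O(e^{-cx^2})$.

Suppose $v>0$ or $d\ge3$. On $y\le x/2$ the ratio $G_v(\x-\y)/G_v(\x)$ is at most $Ce^{vy}$ and tends to $e^{\bv\cdot\y}$. By (\ref{hunt}), $G_v^A(\x,\y)/G_v(\x)\to\psi_\bv(\y)$, and dominated convergence gives the first two assertions. If $v=0$ and $d=2$, then by (\ref{green2}) $\pi G_0^A(\x,\y)$ is at most $e_A(\y)+C$ on $y\le x/2$ and tends to $e_A(\y)$. This gives the third.
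\end{proof}

Return to $\bv=\x/t$. Let $D(\y,s)=p_{t-s}(\x-\y)/p_t(\x)$ for $0\le s<t$, and $D(\y,s)=0$ for $s\ge t$. Completing the square gives, for $s<t$,
\begin{equation}\label{D}
D(\y,s)=e^{\bv\cdot\y-v^2s/2}\,(1-s/t)^{-d/2}\,e^{-|\y-s\bv|^2/2(t-s)},
\end{equation}
and (\ref{hunt}) becomes
\begin{equation}\label{huntD}
p^A_{t-u}(\x,\y)/p_t(\x)=D(\y,u)-E_\y[D(B_\si,u+\si)].
\end{equation}
Outside the parabolic region we have, for all $s\geq0$,
\begin{equation}\label{Dbd}
D(\xi,s)\le Ce^{v-v^2s/8}\qquad(|\xi|\le1,\ x\ge\sqrt t\ge4).
\end{equation}
Indeed, with $r=s/(t-s)$, $D(\xi,s)=D(\xi,0)(1+r)^{d/2}e^{-r|\x-\xi|^2/2t}$. Here $D(\xi,0)\le e^v$ and $r|\x-\xi|^2/2t\ge rx^2/4t\ge r/8+v^2s/8$.

\section{Asymptotics of the hitting distribution}

\subsection{Case $x/t\to0$}

The conditions $t\to\infty$ and $x/t\to0$ together say that
\[
\rho:=t/(x\vee\sqrt t\,)\to\infty .
\]
Note that $v\le1/\rho$ and $t\ge\rho^2$. In this subsection and in \S5, $\rho$ exceeds a large constant depending only on $d$. To treat all dimensions together we use the following notation, in which $L=V+\lg\rho$.
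\[
\begin{array}{c|cccc}
&\phi(\y)&\bar\phi(\y)&\kappa&\eta\\ \hline
d\ge3\ &\ P_\y[\si=\infty]\ &1&\ \cp(A)\ &1/\rho\\[1mm]
d=2\ &e_A(\y)/L&\ (1+V+\lg^+y)/L\ &\pi/L&1/\lg\rho
\end{array}
\]
Let $(\chi,\bar\chi)=(\phi(\x),\bar\phi(\x))$ if $x\le\sqrt t$, and $(\chi,\bar\chi)=(1,1)$ otherwise. We have
\begin{equation}\label{phi}
\phi\le\bar\phi,\qquad \bar\phi(\y)\le2\ \ (y\le\rho),\qquad
\bar\phi(\y)\le4\phi(\y)\ \ (y\ge2),\qquad \eta\bar\chi\bar\phi\ge c/\rho .
\end{equation}
For $d\geq3$ this follows from $P_\y[\si<\infty]\le1\wedge y^{-1}$. For $d=2$ it follows from $\bar\phi\ge1/\lg\rho$, $e_A(\y)\le V+\lg(1+y)$, and $e_A(\y)\ge V\vee\lg y$ for $y\geq2$.

\begin{Thm}\label{T1}
For all $(\x,t)$ with $\rho$ large,
\begin{equation}\label{main}
\bigg|\frac{H_A(\x,t;\cdot)}{\kappa\,p_t(\x)}-\chi H_A^\infty\bigg|_\tv\le C\eta\bar\chi .
\end{equation}
If $x<2$, $0\le T\le t/2$ and $\tau$ is the exit time from $U(2)$, the left side is also at most
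\begin{equation}\label{near}
C(\eta+T/t)\big(\phi(\x)+\bar\phi(\0)P_\x[\si\wedge\tau>T]\big).
\end{equation}
\end{Thm}

If ${\rm dist}(\x,A^r)\geq\varepsilon$, then $\bar\chi\le C_{A,\varepsilon}\chi$ by (\ref{phi}) and fact (c). So (\ref{main}) gives (i), (ii) and (iii).

\medskip\noindent
{\sc Remark 1.} Theorems 3.1--3.4 of \cite{U} also control the dependence on $A$ and let $\x$ approach $A$. Theorem \ref{T1} contains both refinements. Let $R_A=1$. For $x\ge2$ we have $\bar\chi\le4\chi$, so the relative error is $O(\eta)$ uniformly in $A$. In the plane, replacing $L$ by $\lg\rho$ costs a factor $1+O(V\eta)$, and $V+\lg2$ is the constant $\beta_A$ of \cite{U}. For $x<2$ take $T=t\delta(t)$ with $\delta(t)\downarrow0$ if $d\ge3$, and $T=t/\lg t$ if $d=2$. The first term of (\ref{near}) is a relative error. The second changes the factor $P_\x[\si=\infty]$ or $e_A(\x)$ by at most $CP_\x[\si\wedge\tau>T]$; it is the term called ``err'' in \cite{U}.

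\medskip
We need two estimates on the law of $\si$. They involve no densities and are proved in \S5 directly from facts (a) and (b).

\begin{Lem}\label{tail}
For $y\le\rho$ and $\rho^2/8\le s\le8\rho^2$, each of the following is $O(\eta\bar\phi(\y))$:
\[
E_\y[1-e^{-\si/s}]-\phi(\y),\quad\ E_\y\Big[\frac\si s\wedge e^{-\si/s}\Big],\quad\
P_\y[\si>s]-\phi(\y),\quad\ \frac{1+y}\rho P_\y[\si\le s].
\]
\end{Lem}

\begin{Lem}\label{mass}
$\int e^y\bar\phi(\y)P_\y[\si\le1]\,d\y\le C\kappa$.
\end{Lem}

\begin{Lem}\label{kernel}
For $0\le u\le1$ and all $\y$,
\[
p^A_{t-u}(\x,\y)/p_t(\x)=\chi\phi(\y)+O\big(\eta\bar\chi\bar\phi(\y)e^y\big).
\]
\end{Lem}

\begin{proof}
By (\ref{phi}), errors of size $O(e^y/\rho)$ are admissible. If $y>\rho$, the left side and $\chi\phi(\y)$ are both $O(e^{y/2})$, which is such an error. So let $y\le\rho$. By (\ref{D}),
\begin{equation}\label{D1}
D(\z,s)=1+O(z/\rho+s/\rho^2)\qquad(z\le\rho,\ s\le\rho^2/2).
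\end{equation}

Suppose first that $x>\sqrt t$, so that $v=1/\rho$, and put $s=8\rho^2$. Using (\ref{D1}) when $\si\le\rho^2/4$ and (\ref{Dbd}) otherwise, we get
\[
\big|D(B_\si,u+\si)-e^{-\si/s}\big|\le\frac C\rho+C\Big(\frac\si s\wedge e^{-\si/s}\Big).
\]
Insert this and (\ref{D1}) in (\ref{huntD}). The first two bounds of Lemma \ref{tail} give the assertion.

Suppose next that $x\le\sqrt t=\rho$, and put $s=(t-u)/2$. For $z\le\rho$ define a function $r_\z$ by $p_s^A(\z,\cdot)=\phi(\z)p_s(\z-\cdot)+r_\z$. By (\ref{hunt}),
\[
r_\z=\big(P_\z[\si>s]-\phi(\z)\big)p_s(\z-\cdot)+E_\z\big[p_s(\z-\cdot)-p_{s-\si}(B_\si-\cdot);\ \si<s\big].
\]
The difference of Gaussian densities in the expectation has $L^1$ norm at most $C((1+z)/\rho+\si/s)$. Hence $\|r_\z\|_1\le C\eta\bar\phi(\z)$ by Lemma \ref{tail}. The same lemma gives
\[
\|p_s^A(\y,\cdot)\|_\infty\le P_\y[\si>s/2]\,p_{s/2}(\0)\le C\bar\phi(\y)t^{-d/2}.
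\]
By symmetry and the Chapman--Kolmogorov equation,
\[
p^A_{2s}(\x,\y)=\phi(\x)\phi(\y)p_{2s}(\x-\y)+\phi(\x)\int p_s(\x-\cdot)\,r_\y+\int r_\x\,p_s^A(\y,\cdot).
\]
The last two terms are $O(\eta\bar\phi(\x)\bar\phi(\y)t^{-d/2})$. Divide by $p_t(\x)\ge ct^{-d/2}$, and apply (\ref{D1}) to $p_{2s}(\x-\y)/p_t(\x)=D(\y,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Insert Lemma \ref{kernel} in (\ref{keyf}) with $a=0$, $b=1$. The main term of $H_A(\x,t;\cdot)/p_t(\x)$ is $\chi\int\phi(\y)w_0(\y,\cdot)d\y$, which equals $\chi\kappa H_A^\infty$ by Lemma \ref{const}. The remainder has total variation $O(\eta\bar\chi\kappa)$ by Lemma \ref{mass}. This proves (\ref{main}).

Let $x<2$ and $\zeta=\tau\wedge T$. The strong Markov property and the continuity of the densities give
\[
H_A(\x,t;\cdot)=E_\x[H_A(B_\zeta,t-\zeta;\cdot);\ \zeta<\si].
\]
Replacing $(\x,t)$ by $(B_\zeta,t-\zeta)$ changes $p_t(\x)$ and $L$ by factors $1+O((1+T)/t)$. Hence (\ref{main}) yields, in total variation,
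\[
H_A(B_\zeta,t-\zeta;\cdot)/(\kappa p_t(\x))=\phi(B_\zeta)H_A^\infty+O\big((\eta+T/t)\bar\phi(\0)\big).
\]
By fact (c) and (\ref{phi}),
\[
E_\x[\phi(B_\zeta);\zeta<\si]=\phi(\x),\qquad
\bar\phi(\0)P_\x[\tau<\si]\le4E_\x[\phi(B_\tau);\tau<\si]=4\phi(\x).
\]
Since $P_\x[\zeta<\si]\le P_\x[\tau<\si]+P_\x[\si\wedge\tau>T]$, we obtain (\ref{near}).
\end{proof}

\subsection{Case $x/t$ bounded}

\begin{Thm}\label{T2}
If $t\to\infty$ and $\x/t\to\bv_0\ne\0$, then $H_A(\x,t;\cdot)/p_t(\x)\to\mu_{\bv_0}$ in total variation. Moreover
\begin{equation}\label{ident}
\mu_\bv=R_A^{2\nu}\La_\nu(R_Av)\lambda_A(\bv;\cdot)\qquad(\bv\ne\0),
\end{equation}
and the first formula of {\rm (vi)} holds.
\end{Thm}

\begin{proof}
Fix $\y$ and $u\in[0,1]$. By (\ref{D}), (\ref{Dbd}) and bounded convergence, the right side of (\ref{huntD}) tends to $e^{-v_0^2u/2}\psi_{\bv_0}(\y)$. It lies between $0$ and $Ce^{vy}$. By (\ref{gauss}), dominated convergence in (\ref{keyf}) with $a=0$, $b=1$ proves the first assertion.

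Write $R=R_A$. For a spherical harmonic $Y$ of degree $n$, and $x>R$, one has the classical formula (cf.\ \cite{W})
\[
E_\x\big[e^{-v^2\si_{U(R)}/2}\,Y(B_{\si_{U(R)}}/R)\big]=\frac{x^{-\nu}K_{\nu+n}(vx)}{R^{-\nu}K_{\nu+n}(vR)}\,Y(\x/x),
\]
because the right side is a bounded solution of $\Delta u=v^2u$ with the required boundary values. Divide by $G_v(\x)$ and let $\x\to\infty$ in the direction of $\bv$. By (\ref{G}) the limit is
\[
R^{2\nu}\La_\nu(Rv)\frac{K_\nu(Rv)}{K_{\nu+n}(Rv)}\,Y(\bv/v).
\]
The series for $g_\alpha$ converges uniformly, since $K_{\beta+1}(\alpha)\ge(2\beta/\alpha)K_\beta(\alpha)$. So by (\ref{mulim}) the two sides of (\ref{ident}) for the ball $U(R)$ have the same integral against every spherical harmonic, and they coincide. In particular $g_\alpha$ is a probability density. For general $A$, apply the strong Markov property at $\si_{U(R)}$ in (\ref{mulim}).

For the uniformity in (vi) we may pass to a subsequence along which $\bv$ converges. If the limit is not $\0$, use the first assertion and the continuity of $\mu_\bv$. If $\bv\to\0$ with $x\ge\sqrt t$, then $H_A(\x,t;\cdot)/(\kappa p_t(\x))\to H_A^\infty$ by Theorem \ref{T1}, and $\kappa/\La_\nu(Rv)$ is bounded. It remains to see that
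\begin{equation}\label{link}
\mu_\bv/\kappa\to H_A^\infty\quad\mbox{in total variation.}
\end{equation}
For $d\ge3$ this follows from Lemma \ref{const} and continuity. For $d=2$ it follows from (\ref{ident}) and fact (b), because $\La_0(Rv)\sim\pi/\lg(1/v)\sim\kappa$ and $|g_\alpha-1|\le2e^{\alpha/2}K_0(\alpha)/K_1(\alpha)\to0$ as $\alpha\to0$.
\end{proof}

\subsection{Case $x/t\to\infty$}

Put $N(\x,t;d\xi)=e^{-\bv\cdot\xi}H_K(\x,t;d\xi)/p_t(\x)$, and let $N(\x,t)$ be the total mass of this measure.

\begin{Thm}\label{T3}
For $t\ge2$ and all $\x$,
\begin{equation}\label{Nbd}
N(\x,t)\le C(1+v).
\end{equation}
Assume {\rm(\ref{cond})}, and let $t\to\infty$, $v\to\infty$ and $\x/x\to\be$. Then
\[
\frac1v\int F(\xi)N(\x,t;d\xi)\longrightarrow\int F\,dm_{K,\be}
\]
for every bounded Borel $F$ such that $\z\mapsto F(\z+h(\z)\be)$ is continuous at almost every point of $\pr K$.
\end{Thm}

\noindent
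{\sc Remark 2.} Continuous functions $F$ give (vii). One may also take the indicator of the complement of the graph of $h$, or of a Borel subset of the graph whose projection has a null boundary. This gives Theorem 3.5 of \cite{U}.

\begin{proof}
Let $W$ be a Brownian motion started at $\0$, let $X_s=\y+W_s-s\bv$, and let $\tilde\si$ be the hitting time of $K$ by $X$. Take $a=\delta:=4/(v\vee8)$ and $b=2\delta$ in (\ref{keyf}). The first factor of (\ref{D}), multiplied by $e^{-\bv\cdot B_\si}$, is the Cameron--Martin density for the drift $-\bv$. Therefore
\begin{equation}\label{CM}
\int F(\xi)N(\x,t;d\xi)=\frac1\delta\int E\big[F(X_{\tilde\si})\,\omega(\y,\tilde\si);\ \delta<\tilde\si\le2\delta\big]\,d\y,
\end{equation}
where, for $s\le1$,
\[
\omega(\y,s)=\frac{p^K_{t-s}(\x,\y)}{p_{t-s}(\x-\y)}\,(1-s/t)^{-d/2}e^{-|\y-s\bv|^2/2(t-s)}\le2^{d/2}.
\]
The event in (\ref{CM}) forces $y\le9+\max_{s\le1}|W_s|$. The set of such pairs $(\y,W)$ has finite measure and does not depend on $(\x,t)$. This proves (\ref{Nbd}), and it lets us take the limit in (\ref{CM}) for fixed $\y$ and $W$.

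Write $\y=\z+\alpha\be$ with $\z\in\be^\perp\setminus\Sigma$. For $v\geq8$ the event is $\{4<v\tilde\si\le8\}$, and $X_{u/v}\to\y-u\be$ uniformly for $0\le u\le8$. If $\z\notin\pr K$, the limiting segment misses $K$. If $\alpha\le h(\z)$, then $\alpha\le1$ and the part $4\le u\le8$ of the segment misses $K$. In both cases the event eventually fails.

There remains the case $\z\in\pr K$, $\alpha>h(\z)$. Now $h$ is finite and continuous near $\z$. So $X_{u/v}\cdot\be-h(\pr X_{u/v})$ is eventually a continuous function of $u\in[0,8]$, and it converges uniformly to $\alpha-h(\z)-u$. The path is outside $K$ when this function is positive and is in $K$ when it is zero. Hence, apart from two values of $\alpha$, the indicator of the event tends to that of $\{4<\alpha-h(\z)<8\}$. For such $\alpha$ the point $X_{\tilde\si}$ eventually lies on the graph of $h$ and tends to $\z+h(\z)\be$.

Such $\alpha$ exceed $3$. The first factor of $\omega$ is the probability that a bridge from $\x$ to $\y$ avoids $K$. It is at least the probability that the $\be$-coordinate of the bridge stays above $1$, namely
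\[
1-\exp\{-2(\x\cdot\be-1)(\alpha-1)/(t-s)\}\longrightarrow1 .
\]
The other factors of $\omega(\y,\tilde\si)$ tend to $1$ because $v\tilde\si\le8$. So (\ref{CM}) divided by $v$ tends to
\[
\frac14\int_{\pr K}d\z\int_{h(\z)+4}^{h(\z)+8}F(\z+h(\z)\be)\,d\alpha=\int F\,dm_{K,\be}.\qedhere
\]
\end{proof}

\section{The expected volume of the sausage}

Here $A=K$, and $E^*$ denotes $E_\0[\ \cdot\ |\,B_t=\x]$. We let $t\to\infty$ in one of three cases, and define a rate $\ell$ and a scale $\gamma$ for each:
\[
\begin{array}{lll}
\mbox{I.}\quad\ \ \bv\to\0:&\ell=\kappa,&\gamma=\kappa;\\[1mm]
\mbox{II.}\quad\ \bv\to\bv_0\ne\0:&\ell=\int e^{-\bv_0\cdot\xi}\mu_{\bv_0}(d\xi),\quad&\gamma=1;\\[1mm]
\mbox{III.}\quad \bv=v\be,\ v\to\infty,\ \mbox{(\ref{cond}) holds}:\quad&\ell=v\,\vol_{d-1}(\pr K),&\gamma=v.
\end{array}
\]

\begin{Thm}\label{T4}
In each case $E^*[\vol_d(S_K(t))]=t(\ell+o(\gamma))$.
\end{Thm}

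Case I is (iv) and (v), and Case III is (viii). In Case II, $\ell>0$ by (\ref{ident}). So the second formula of (vi) follows by passing to subsequences and using (\ref{ident}) and (\ref{link}).

\begin{proof}
Let $n=(\lg\rho)^2$ in Case I and $n=(\lg t)^2$ otherwise. Then $n\to\infty$, $n\le(\lg t)^2$ and $(1+v)/n=o(\gamma)$.

Realize the bridge as $s\bv+W_s-(s/t)W_t$. During a unit time interval it stays near a segment of length $v$, within a random distance whose $d$-th moment is bounded. It therefore sweeps an expected volume of at most $C(1+v)$ in that interval. So the times outside $I=[t/n,\,t-t/n]$ contribute $o(t\gamma)$.

A point $\z$ is covered at time $s$ when $\z-B_s\in K$, and $\z-B$ is a bridge from $\z$ to $\z-\x$. Hence the expected volume first covered during $I$ is $\int_IJ(s)ds$, where
\begin{equation}\label{J}
J(s)=\int d\z\int\frac{p_{t-s}(\z-\x-\xi)}{p_t(\x)}\,H_K(\z,s;d\xi).
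\end{equation}
It suffices to show that $J(s)=\ell+o(\gamma)$ uniformly on $I$. Put $T=s(t-s)/t$, so that $s/n\le T\le s$ and $T\ge t/n^2$. The identity $p_s(\w)p_{t-s}(\w-\x)=p_t(\x)p_T(\w-s\bv)$ turns (\ref{J}) into
\[
J(s)=\int d\z\int e^{|\xi|^2/2s}\,p_T(\z-s\bv-\xi)\,N(\z,s;d\xi).
\]
For $|\xi|\le1$ we have $e^{|\xi|^2/2s}p_T(\w-\xi)=p_T(\w)+O(T^{-1/2}p_{2T}(\w))$. Since $p_T(\cdot-s\bv)$ is the density of the bridge at time $s$, (\ref{Nbd}) gives
\[
J(s)=E^*[N(B_s,s)]+O((1+v)/n).
\]
Consider the points $\z$ with
\begin{equation}\label{good}
z\ge\sqrt s/n,\qquad|\z-s\bv|\le n\sqrt s .
\end{equation}
The probability that $B_s$ violates (\ref{good}) is at most $C(s/n^2T)^{d/2}+d/n^2\le C/n$. As $N(\z,s)\le C(1+v+|\z-s\bv|/s)$, that event contributes $O((1+v)/n)$.

It remains to check that $N(\z,s)=\ell+o(\gamma)$ uniformly under (\ref{good}). There we have $|\z/s-\bv|\le n/\sqrt s\le n^{3/2}/\sqrt t\to0$, so Cases II and III follow from Theorems \ref{T2} and \ref{T3}. In Case I let $\rho'$, $\kappa'$, $\chi'$ be the quantities of \S3.1 for $(\z,s)$. Since $1/\rho'=(z/s)\vee s^{-1/2}$ and $1/\rho=v\vee t^{-1/2}$, the same inequalities give
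\[
\rho/(2n^{3/2})\le\rho'\le(n+1)\rho .
\]
Hence $\lg\rho'\sim\lg\rho$ and $\kappa'\sim\kappa$. If $z\le\sqrt s$, then $\rho'/n\le z\le\rho'$, so $\chi'\to1$ in any case. As $\z/s\to\0$, Theorem \ref{T1} gives $N(\z,s)\sim\kappa$.
\end{proof}

\section{Two estimates concerning $\si_A$}

For $k>0$ let $f_k(\y)=\int G_k(\y-\xi)H_A^\infty(d\xi)$. The measure $H_A^\infty$ is carried by $A^r$, and $G_k^A(\xi,\y)=0$ for $\xi\in A^r$. So the Laplace transform of (\ref{hunt}) gives
\begin{equation}\label{f}
f_k(\y)=E_\y\big[e^{-k^2\si/2}f_k(B_\si)\big].
\end{equation}
Both lemmas come from this identity, one with $k$ small and one with $k=3$.

\begin{proof}[Proof of Lemma \ref{tail}]
We prove the first bound on the larger range $\rho^2/16\le s\le8\rho^2$. Take $k=\sqrt{2/s}$, which is of order $1/\rho$.

Let $d\ge3$. The function $r^\nu K_\nu(r)$ has a bounded derivative, so $G_k(\y)=G_0(\y)(1+O(ky))$. By (\ref{eq3}) and $P_\y[\si<\infty]\le1\wedge y^{-1}$, we get $\cp(A)f_k(\y)=P_\y[\si<\infty]+O(k)$ for all $\y$. On $A^r$ this is $1+O(k)$. Hence (\ref{f}) gives $E_\y[e^{-\si/s}]=P_\y[\si<\infty]+O(k)$, as required.

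Let $d=2$. The function $K_0(r)+\lg r$ has a bounded derivative, so $K_0(r)=c_0-\lg r+O(r)$ for all $r>0$, with a constant $c_0$. By (\ref{eq2}),
\[
\pi f_k(\y)=L_k-e_A(\y)+O(k(1+y)),\qquad L_k:=V+c_0-\lg k=L+O(1).
\]
Since $e_A=0$ on $A^r$, (\ref{f}) gives
\[
L_k\,E_\y[1-e^{-\si/s}]=e_A(\y)+O((1+y)/\rho).
\]
The function $(1+V+\lg r)/r$ decreases on $r\geq1$, so $(1+y)/\rho\le2\bar\phi(\y)$ for $y\le\rho$. Dividing by $L_k$ and using $1/L\le\eta$, we obtain the first bound.

Subtract the first bound at $s$ from that at $s/2$. This gives $E_\y[e^{-\si/s}-e^{-2\si/s}]=O(\eta\bar\phi(\y))$. The second and third bounds follow, because for $0\le u\le\infty$
\[
u\wedge e^{-u}\le C(e^{-u}-e^{-2u}),\qquad
\big|{\bf 1}(u>1)-(1-e^{-u})\big|\le C(u\wedge e^{-u}).
\]

For $d\geq 3$ the fourth bound follows from $P_\y[\si<\infty]\le1\wedge y^{-1}$. For $d=2$ and $y\le\sqrt\rho$ it follows from $\eta\bar\phi\ge(\lg\rho)^{-2}$. For $d=2$ and $\sqrt\rho<y\le\rho$ we have $\frac12\le\bar\phi(\y)\le2$ and $e_A(\y)\geq V+\lg(y-1)$. The third bound then gives $P_\y[\si\le s]\le\eta(\lg(\rho/y)+C)$, and $(y/\rho)\lg(\rho/y)$ is bounded.
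\end{proof}

\begin{proof}[Proof of Lemma \ref{mass}]
For $z\le2$ we have $G_3(\z)\ge cG_0(\z)$ if $d\ge3$, and $G_3(\z)\ge c(1-\lg z)$ if $d=2$. By (\ref{eq3}) and (\ref{eq2}), $f_3$ is at least $c/\cp(A)$ on $A^r$ in the first case and at least $c(1+V)$ in the second. In both cases $f_3\geq c\bar\phi(\0)/\kappa$ on $A^r$, so (\ref{f}) gives
\[
\bar\phi(\0)P_\y[\si\le1]\le C\kappa f_3(\y).
\]
Finally $\bar\phi(\y)\le\bar\phi(\0)e^y$, and $\int e^{2y}f_3(\y)d\y\le e^2\int e^{2y}G_3(\y)d\y\le C$.
\end{proof}

\end{document}
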